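\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}

\title{Detecting cyclic splittings of mapping tori of free group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\em 2020 Mathematics Subject Classification.} 20F65, 20E08, 20F10.}
\footnotetext{{\em Key words and phrases.} Ascending HNN extensions, cyclic splittings, polynomial time.}}

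\begin{abstract}
We characterize the injective endomorphisms of a finitely generated free group whose mapping tori split over $\Z$, and we show that the existence of such a splitting can be decided in polynomial time. The polynomial does not depend on the rank, and the endomorphism may be given in compressed form.
\end{abstract}

\section*{Introduction}

Let $F$ be a free group with basis $x_1,\ldots,x_n$, where $n\geq2$. An injective endomorphism $\phi$ of $F$ has a mapping torus
\[
M_\phi=\langle\,F,t\mid tgt^{-1}=\phi(g)\text{ for }g\in F\,\rangle .
\]
A {\em free splitting} of $F$ is a nontrivial minimal $F$-tree $S$ with trivial edge stabilizers. We call it {\em invariant} if there is an injective simplicial map $\theta:S\to S$ with $\theta(gy)=\phi(g)\theta(y)$. In these terms, the main result of Brinkmann \cite{Bri} reads as follows.

\begin{thm}[\cite{Bri}]
If $\phi$ is an automorphism, then $M_\phi$ splits over $\Z$ if and only if there is an invariant free splitting.
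\end{thm}

Brinkmann sorts such automorphisms into six families, according to the way $\theta$ acts. His criterion gives no method for recognizing them, and he raises two problems: to extend the result to injective endomorphisms, and to find a fast algorithm.

Our main result (Theorem~\ref{main}) solves the first problem and the decision version of the second.

\begin{thm}
Let $\phi$ be any injective endomorphism of $F$. Then $M_\phi$ splits over $\Z$ if and only if there is an invariant free splitting, and a deterministic algorithm decides in polynomial time whether this is the case.
\end{thm}

The rank is part of the input, and $M_\phi$ need not be hyperbolic. The words $\phi(x_i)$ may be given by straight-line programs, so the running time is also polynomial in the length of an expression of $\phi$ as a product of Nielsen automorphisms. Theorem~\ref{main} also contains a growth criterion for splitting and a bound on the size of the smallest splitting. For hyperbolic $M_\phi$, it follows that one can decide in polynomial time whether the boundary is the Menger curve.

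General algorithms for finding splittings are known for hyperbolic groups \cite{Sel,DG,Bar} and under acylindricity hypotheses \cite{Tou}. For automorphisms, Handel and Mosher \cite{HM19} proved that some power of $\phi$ fixes a free splitting if and only if the attracting laminations of $\phi$ do not fill, and the relevant train track maps can be computed \cite{FH}. None of these papers gives a polynomial time bound. On the related problem of detecting full irreducibility, Clay, Mangahas and Pettet \cite{CMP} bound the volume of a periodic free factor, and I.~Kapovich \cite{Kap19} has a polynomial time algorithm in fixed rank whose input is a train track map.

Our algorithm does not compute a train track map. It collects long subwords that occur often in the words $\phi^j(x_i)$, closes them up to loops, and tests whether these loops and a few of their images fill $F$. Most of the work lies in showing that a splitting, if there is one, is small enough to be seen by this test. The algorithm does not output the splitting. After a positive answer one can be found by a search, but we do not prove that this can be done in polynomial time.

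Section~\ref{splitsec} contains the characterization and the growth criterion. In Section~\ref{smallsec} we bound the size of a splitting. Section~\ref{algsec} describes the algorithm and ends with the main theorem, and Section~\ref{exsec} gives examples.

\section{Splittings of $M_\phi$ over $\Z$}\label{splitsec}

\subsection{Conventions}

Trees are simplicial, with edges of length one, and $\ell_S$ denotes translation length in $S$. A {\em direction} is an oriented edge, viewed at its initial vertex, and a {\em turn} is a pair of distinct directions at one vertex. A {\em natural edge} is a maximal segment without branch points in its interior. A free splitting has fewer than $3n$ orbits of natural edges.

If the generators of a finitely generated group and their pairwise products are elliptic in a tree, then so is the group \cite{Ser}. We put $W=\{x_i\}\cup\{x_ix_j\}$ and $\ell_S(W)=\sum_{g\in W}\ell_S(g)$. The axes of the elements of $W$ meet every orbit of edges of every free splitting.

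Let $R$ be the rose and $T$ the Cayley tree of our basis. For a nontrivial finitely generated subgroup $H$, let $T_H\subset T$ be its minimal subtree and $\vol(H)$ the number of edges of its Stallings graph $H\backslash T_H$ \cite{Sta}. For a free factor system we add the volumes of the components.

The sum of $2\operatorname{rank}(A)-1$ over the components $A$ is strictly monotone, so a chain of free factor systems has at most $2n$ terms. The {\em support} of a family of subgroups or elements is the smallest free factor system that carries them all. Their Stallings graphs together map onto that of the support, for otherwise we could delete an edge. Hence the volume of the support is at most the sum of their volumes. The preimage of a free factor system under $\phi$ is again a free factor system. A system is {\em invariant} if it carries its image.

\subsection{Invariant free splittings}

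Write $G=M_\phi$. Let $\chi:G\to\Z$ be the {\em height}, given by $\chi(F)=0$ and $\chi(t)=1$. Its kernel is $\hat F=\bigcup_j t^{-j}Ft^j$. We allow $G$ to invert edges unless we say otherwise.

\begin{prop}\label{trees}
Let $\hat S$ be a nontrivial minimal $G$-tree with cyclic or trivial edge stabilizers. Then the edge stabilizers are infinite and meet $\hat F$ trivially. The minimal $F$-subtree $S$ is an invariant free splitting with $\theta=t$, and $\hat S=\bigcup_jt^{-j}S$. Every invariant free splitting arises in this way.
\end{prop}

\begin{proof}
If $F$ fixed a point $y$, then the noncyclic group $\phi(F)$ would fix $[y,ty]$, so $ty=y$ and $G$ would fix $y$. Thus $S$ is nontrivial. The tree $tS$ is the minimal subtree of $\phi(F)$, so $tS\subset S$. The union of the trees $t^{-j}S$ is $G$-invariant, so it is $\hat S$.

Since $F\backslash S$ is finite, each edge $e$ of $S$ satisfies $t^{i+k}e\in Ft^ie$ for some $i\geq0$ and $k>0$. Hence every edge stabilizer of $\hat S$ contains an element of nonzero height. Being cyclic, it meets $\hat F$ trivially.

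Conversely, given $S$ and $\theta$, let $\hat S$ be the direct limit of $S\xrightarrow{\theta}S\xrightarrow{\theta}\cdots$. This is a minimal $G$-tree on which $t$ extends $\theta$. A power of $t$ carries any given edge into $S$ and conjugates any given element of $\hat F$ into $F$. So $\hat F$ acts freely on edges, and $\chi$ embeds the edge stabilizers in $\Z$.
\end{proof}

The direct limit construction also works for a free group of rank one.

We call $\phi$ {\em reduced} if no $\phi^j(F)$ lies in a proper free factor. Let $F_j$ be the smallest free factor that contains $\phi^j(F)$. As $\phi^{-1}(F_{j+1})$ is a free factor, it contains $F_j$. So $F_{j+1}$ is the smallest free factor containing $\phi(F_j)$, and the decreasing sequence $(F_j)$ is constant for $j\geq n$. The restriction of $\phi$ to the {\em stable factor} $F'=\bigcap_jF_j$ is reduced, and its mapping torus is $\langle F',t\rangle=G$.

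Suppose that $\phi$ is reduced and $S$ is invariant. Then $\theta(S)$ meets every orbit of edges, since otherwise $\phi(F)$ would be elliptic in a collapse of $S$. So $\theta$ induces an automorphism $\sigma$ of the finite graph $F\backslash S$, and $\hat F\backslash\hat S=F\backslash S$. In terms of this graph of groups, with vertex groups $A_v$, the outer class of $\phi$ is given by injective homomorphisms $A_v\to A_{\sigma v}$ and by substitutions
\[
e\mapsto a_e\,\sigma(e)\,a_{\bar e}^{-1},
\]
where $a_e$ lies in the initial vertex group of $\sigma(e)$. This is the analogue of the list in \cite{Bri}.

\subsection{Growth}

For a free splitting $S$, let $\lambda(S)=\sup_{g\in F}\limsup_j\ell_S(\phi^j(g))^{1/j}$.

\begin{prop}\label{growth}
If $\phi$ is reduced and $\lambda(S)<2^{1/(3n)}$ for some free splitting $S$, then there is an invariant free splitting.
\end{prop}

\begin{proof}
Let $\cA_0$ be the system of vertex groups of $S$ and let $\cA_j=\phi^{-j}(\cA_0)$. The meet $\cA$ of all the $\cA_j$ is proper and invariant, and it is the meet of $\cA_0,\ldots,\cA_k$ for some $k$. Let $\cA'$ be a maximal proper invariant system that carries $\cA$. As $\phi$ is reduced, $\phi^{-1}(\cA')$ is proper, so it equals $\cA'$.

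In this situation the train track theorem of Bestvina and Handel \cite{BH}, in the relative form of \cite[Appendix~A]{Mut}, provides a free splitting $S'$ with vertex groups $\cA'$ and no bivalent vertices, and a $\phi$-equivariant map $f:S'\to S'$. This map sends vertices to vertices, its transition matrix is irreducible, and its iterates are injective on each edge. If the matrix is a permutation matrix, then $f$ is simplicial and injective, and we are done.

Otherwise $f^{3n}$ at least doubles the length of every edge. A long path $f^j(e)$ contains an oriented edge and a translate of it by some $g\neq1$. All iterates of $f$ are injective on the axis of $g$, so $\lambda(S')\geq2^{1/(3n)}$.

On the other hand, $\cA_j$ is the vertex system of a free splitting with length function $\ell_S\circ\phi^j$. So any cyclic word $g$ is a concatenation of $O(1+\ell_S(\phi^j(g)))$ letters and paths in the Stallings graph of $\cA_j$. Refine these decompositions simultaneously for $j\leq k$. The pieces are letters and paths in the fiber product, whose core is the Stallings graph of $\cA$. Therefore
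\[
\ell_{S'}(g)=O\Bigl(1+\sum_{j\leq k}\ell_S(\phi^j(g))\Bigr),
\]
and $\lambda(S')\leq\max\{1,\lambda(S)\}$. This is a contradiction.
\end{proof}

\section{Splittings of small size}\label{smallsec}

Throughout this section $\phi$ is reduced, and $L\geq2$ bounds the lengths of the words $\phi(x_i)$. A quantity is {\em small} if it is at most $2^{P(n+\log L)}$, where $P$ is a polynomial that does not depend on $n$ or $\phi$. We write $y\approx y'$ if the distance between $y$ and $y'$ is small.

An equivariant map $\pi:T\to S$ has {\em size at most $K$} if it sends vertices to vertices, is $K$-Lipschitz, and the preimage of the midpoint of each edge has diameter at most $K$.

\begin{prop}\label{small}
If $M_\phi$ splits over $\Z$, then some invariant free splitting admits a map $T\to S$ of small size.
\end{prop}

After some preparation we bound, in turn, vertex groups, translation lengths, and preimages of edges. The splitting may change from one step to the next.

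\subsection{Lemmas on trees}

A {\em morphism} is an equivariant map that sends edges to edges. A morphism from a cocompact $F$-tree to an $F$-tree with trivial edge stabilizers is a composition of folds and an embedding, and each fold lowers the number of edge orbits by one \cite{Sta}. If $h$ is a composition of $\tau$ folds, then $h([y,y'])$ lies within distance $\tau$ of $[hy,hy']$. We refer to this as {\em bounded cancellation}.

The first lemma is a version of the quasi-symmetry estimates in \cite{HM07,AKB} that keeps track of the rank.

\begin{lem}\label{inverse}
Let $S$ be a free splitting with $V\geq2$ orbits of edges. Let $h:S\to S'$ be a morphism to an $F$-tree with trivial edge stabilizers and the same elliptic elements. Then $d(y,y')\leq Q\,(d(hy,hy')+1)$, where $\log Q$ is bounded by a polynomial in $n$ and $\log V$.
\end{lem}

\begin{proof}
We factor $h$ in rounds. At the start of a round, let $S$ denote the current free splitting and $h$ the induced morphism. The {\em covolume} of a finitely generated subgroup is the number of edge orbits of its minimal subtree in $S$, or zero if it is elliptic. The subgroup is {\em legal} if $h$ is injective on that subtree.

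For $0\leq s\leq\lceil\log_2V\rceil$, let $\cF_s$ be the support of all subgroups of covolume at most $2^s$. It is already the support of the vertex groups and $2n$ such subgroups, so its total covolume is at most $2n\cdot2^s$. If $F$ is legal, we stop. Otherwise take the least $s$ such that $\cF_s$ is not legal, and let $\tau=\max\{1,\lfloor2^s/18n\rfloor\}$. Perform $\tau$ folds, each at a turn in a minimal subtree of this system, stopping early if the system becomes legal. Then project to the minimal $F$-subtree, which moves points by at most $\tau\leq V$.

Covolumes never increase, so each $\cF_s$ can only grow. Each fold lowers the covolume of the system being treated. So a given pair $(s,\cF_s)$ is treated $O(n^2)$ times, and there are $m=O(n^3\log V)$ rounds.

We claim that the folds of one round send points at distance $d$ to points at distance $d'$ with $d\leq30n(d'+\tau)$. The lemma then follows with $Q=(30n)^m\cdot5mV$.

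Suppose that $\tau=1$. The pairs of vertices identified by the fold are the edges of a forest with one orbit of edges. No new elliptic elements appear, so its components are bounded, and hence are stars. Thus fibers have diameter at most $4$, which gives the claim.

Suppose that $\tau\geq2$. Call a natural edge short if its length is at most $3\tau$. A component of the union of the short edges has at most $9n\tau\leq2^{s-1}$ orbits of edges. So its stabilizer is legal, and the component lies within $9n\tau$ of a subtree on which $h$ is injective. It follows that every segment of length $30n\tau$ contains a segment of length $3\tau$ on which $h$ is injective. By bounded cancellation, the middle third of the latter is not folded with any other part of a geodesic through it. The claim follows.
\end{proof}

For a single free factor, the next lemma follows from a theorem of Puder \cite{Pud}.

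\begin{lem}\label{complete}
Let $\Delta$ be the Stallings graph of a nonempty free factor system. Then $\Delta\to R$ extends to a homotopy equivalence $\Gamma\to R$, where $\Gamma$ is obtained by attaching fewer than $n$ edges at vertices of $\Delta$, each mapped to an edge or to the vertex.
\end{lem}

\begin{proof}
We use induction on the number of vertices of $\Delta$. There is an extension to a homotopy equivalence $\Theta\to R$ that maps each edge to an edge or to the vertex. Choose one with the fewest edges of the first kind and, subject to that, the fewest edges. No two directions of the first kind at a vertex have the same image, for we could slide one that is not in $\Delta$ along the other. So $\Theta=R$ if there is no edge of the second kind.

An edge $e$ of the second kind is not a loop, and both its endpoints lie in $\Delta$, for otherwise we could collapse it. The Stallings graph $\Delta'$ of the system given by $\Delta\cup e$ is a quotient of $\Delta$ with fewer vertices. Attach edges to $\Delta'$ by induction, and attach corresponding edges to $\Delta\cup e$ at preimages of their endpoints. The Euler characteristic bounds the number of new edges.
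\end{proof}

We map each edge of the second kind to the path $x_1x_1^{-1}$ instead. After subdivision, this gives a morphism $\tilde\Gamma\to T$ with at most $\vol(\Delta)+2n$ orbits of edges in its domain.

\begin{lem}\label{meet}
Let $B$ be a free factor with $V=\vol(B)\geq n$. Let $H\leq F$ have rank $n$, with $\vol(H)\leq V$ and $H\cap B\neq1$. Then $\vol(H\cap B)\leq45nV$, and $T_H\cap T_B$ lies within distance $45nV$ of $T_{H\cap B}$.
\end{lem}

\begin{proof}
Let $h:X\to T$ be the morphism just constructed for $B$. It has cancellation at most $3V$, and it maps the minimal subtree $X_B$ isometrically onto $T_B$. Distinct translates of $X_B$ are disjoint, so $(H\cap B)\backslash(X_H\cap X_B)$ is a connected subgraph of $H\backslash X_H$. It is therefore a union of at most $6n$ arcs, each inside a natural edge.

Lift such an arc to $X_H\cap X_B$. By bounded cancellation, an edge of it whose midpoint is farther than $3V$ from both ends shares its image with no other edge of $X_H$. These edges map to distinct $H$-orbits of edges of $T_H$. So the arc has length at most $7V$, and the subgraph has at most $42nV$ edges. This proves the first claim.

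A point $y\in T_H\cap T_B$ has preimages in $X_H$ and in $X_B$. The segment between them meets $X_H\cap X_B$, and its image stays within $3V$ of $y$. This proves the second claim.
\end{proof}

We will use the following form of Whitehead's cut vertex lemma.

\begin{lem}\label{white}
Let $S$ and $S_0$ be free splittings such that the vertex groups of $S$ are elliptic in $S_0$. Then the directions at some vertex of $S$ have a partition $\{d_0\}\sqcup X_0\sqcup Y_0$ into nonempty sets with the following properties. The directions in $X_0$ lie in distinct orbits. For each $g$ that is hyperbolic in $S$, there are at most $\ell_{S_0}(g)$ cosets $a\langle g\rangle$ such that $a\cdot\operatorname{Axis}(g)$ takes a turn between $X_0$ and $Y_0$.
\end{lem}

\begin{proof}
Let $\pi:S\to S_0$ be equivariant, linear on edges, and send vertices to vertices. Let $o$ be the midpoint of an edge of $S_0$. The set $\pi^{-1}(o)$ is finite, so we can color each end of $S$ by the side of $o$ to which a ray to that end is eventually mapped. The coloring is locally constant, and both colors occur infinitely often. If the ends of the axis of an element have different colors, then that element has an axis in $S_0$ through $o$.

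Start with a direction beyond which both colors occur, and follow such directions without backtracking for as long as possible. We stop at a vertex $v$. Let $d_0$ point back. Each other direction at $v$ has a single color, and both colors occur among them. Let $Y_0$ consist of those with the color of the side containing $\pi(v)$, and let $X_0$ consist of the rest. The bound on the number of cosets follows.

If $d$ and $ad$ lie in $X_0$, then a ray through $d$ is eventually mapped beyond both $o$ and $a^{-1}o$, as seen from $\pi(v)$. These points are equidistant from $\pi(v)$, so they coincide, and $a=1$.
\end{proof}

The monoid $G^+=\{gt^k:g\in F,\ k\geq0\}$ acts on $T$, with $t$ acting as $\phi$ on vertices and linearly on edges. All elements of $G^+$ that we apply to $T$ will have height $O(n^4)$. By Lemma~\ref{inverse}, such an element $c$ acts as a quasi-isometric embedding with small constants. Up to small errors, it therefore sends geodesics to geodesics, centers of tripods to centers of tripods, and $T_H$ to $T_{cHc^{-1}}$, and it commutes with the projections to these subtrees.

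\begin{lem}\label{fixed}
If such an element $c$ fixes an oriented edge of an invariant free splitting $S$, then $cq\approx q$ for some $q\in T$.
\end{lem}

\begin{proof}
Color the ends of $T$ as in the previous proof, using a map $\pi:T\to S$ and the midpoint $o$ of the fixed edge. The segments $[\pi(cy),c\pi(y)]$, for vertices $y$ of $T$, are translates of one segment by distinct elements of $F$. Only finitely many contain $o$, so $c$ preserves colors.

Let $T^+$ and $T^-$ be the convex hulls of the two color classes. Every vertex lies in one of them, and the intersection $Y$ of their $1$-neighborhoods is a nonempty compact tree. The set $cY$ lies at small distance from both hulls, and hence from $Y$. Let $q$ be a fixed point of the composition of $c$ with the projection to $Y$.
\end{proof}

\subsection{Vertex groups}

The following bound is in the spirit of \cite{CMP}. The division of a Stallings graph into long and short edges is also used in \cite{Mut}.

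\begin{lem}\label{volume}
Let $\cA$ be minimal among the systems of vertex groups of invariant free splittings. Then $\vol(\cA)$ is small.
\end{lem}

\begin{proof}
Let $S$ be an invariant splitting with vertex groups $\cA$ and no bivalent vertices. Let $v$ be a vertex with stabilizer $A\neq1$ in $F$. Let $u\in G^+$ fix $v$ and have least positive height, which is at most $3n$, and let $\alpha$ be conjugation by $u$. The stabilizer $G_v$ of $v\in\hat S$ is the mapping torus of $\alpha|_A$, and hence of $\alpha|_B$, where $B$ is the stable factor of $\alpha|_A$.

It suffices to show that $V=\vol(B)$ is small. Indeed, $\alpha^n(A)=\alpha^n(F)\cap B$ then has small volume. So it has a basis that moves some point of $u^nT_A$ by a small amount. As $u^n$ is a quasi-isometric embedding, $A$ has such a basis as well.

We assume that $V$ exceeds a sufficiently large small number, and we will refine $S$ at $v$. If $c=bu^i$ with $b\in B$ and $i\geq n$, then $cFc^{-1}\cap B=cAc^{-1}$. For $c$ of height $O(n^4)$ we have $\vol(cFc^{-1})\leq V$, so Lemma~\ref{meet} applies to $H=cFc^{-1}$. In particular,
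\begin{equation}\label{bounded}
\vol(\alpha^i(A))\leq45nV .
\end{equation}

{\em Step 1: The incident edge groups.}
The stabilizer in $G$ of a direction of $S$ at $v$ is generated by an element $c=bu^i$ with $b\in A$ and $0<\chi(c)\leq6n$. After translating the direction by $u^n$ we have $b\in B$. Every $G_v$-orbit of directions at $v$ in $\hat S$ has such a representative. Let $q$ be given by Lemma~\ref{fixed}, and let $y$ be its projection to $T_A$. We claim that
\begin{equation}\label{drift}
d(u^lc^ny,\;u^lc^{n+j}y)\leq92nV\qquad\text{for }0\leq l\leq6n,\quad0\leq j\leq7000n^3 .
\end{equation}
Let $g=u^lc^{n+j}$. We have $gq\approx u^lq$. So the shortest path from $u^lq$ to $T_{gAg^{-1}}$ ends near $gy$, and it lies in $T_{gFg^{-1}}$ except for a small initial segment. It enters $T_B$ at the projection $q'$ of $u^lq$, which does not depend on $j$. Lemma~\ref{meet} gives $d(q',gy)\leq46nV$, and \eqref{drift} follows.

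{\em Step 2: A splitting of $G_v$.}
We choose a $B$-invariant set $Z$ of vertices of $T_B$ that contains the branch points, cuts $T_B$ into at most $6n$ orbits of segments, and is sent by $u$ into a small neighborhood of itself. If $B$ is not cyclic, the branch points will do. If $B$ is cyclic, then $A=B$, and $\alpha(B)=B$ by \eqref{bounded}. For any $c=bu^i$ as in Step~1 we then have $cy\approx y$, and we take the $B$-orbits of vertices of $T_B$ near $y,uy,\ldots,u^{i-1}y$.

Let $\Lambda$ be a small number that exceeds all the quasi-isometry constants and error terms in this proof. These do not depend on the next choice. There is a small $\rho\geq\Lambda$ such that no segment has length between $\rho$ and $\Lambda^2\rho$. This divides the segments into short and long ones. Let $e$ be the orbit of the longest segment, whose length is at least $V/6n$.

Collapse the short segments to obtain a free splitting $S_B$ of $B$. Send each $z\in Z$ to a point of $Z$ near $uz$. The images of the endpoints of a short segment are not separated by a long one, so we get an $\alpha$-equivariant map $f:S_B\to S_B$, which we extend linearly over edges. The geodesics corresponding to two distinct segments overlap by a small amount. Hence the $f$-images of distinct edges have no edge in common, and the same holds for the iterates of $f$. As $\alpha|_B$ is reduced, the image of $f$ meets every orbit of edges.

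Consider the transition digraph of $f$, and let $m_j$ be the number of paths of length $j$ that end at $e$. The minimal subtree of $\alpha^n(A)$ in $S_B$ meets every orbit of edges, and $f^j$ maps it onto that of $\alpha^{n+j}(A)$ without overlaps. So $m_jV/6n\leq\vol(\alpha^{n+j}(A))$, and \eqref{bounded} gives $m_j\leq270n^2$.

Let $\cC$ be a strongly connected component of the digraph that leads to $e$ and has no incoming arcs. If $\cC$ were not a simple cycle, we would have $m_j\geq2^{\lfloor j/6n\rfloor-1}$, which is impossible for $j=100n^2$. So when we collapse the edges outside $\cC$, we get a free splitting $S_\cC$ of $B$ on which $f$ induces an injective simplicial map. Let $\hat S_\cC$ be the corresponding $G_v$-tree.

{\em Step 3: Each $c$ from Step~1 is elliptic in $\hat S_\cC$.}
Suppose not, and let $j=7000n^3$. The point $c^ny$ is near a segment $[z,z']$ between consecutive points of $Z$. Then $c^{n+j}y$ is near $[z_j,z_j']$, where $z_j,z_j'\in Z$ represent the images of $z,z'$ under $c^j$ in $S_\cC$. Each of these two intervals contains at most one segment from $\cC$, while $[z,z_j]$ contains at least $j$. So $[c^ny,c^{n+j}y]$ contains at least $j-4$ segments from $\cC$.

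At least $(j-4)/6n$ of them lie in one orbit. For some $l\leq6n$, the map $f^l$ sends each of these across an edge of $e$. Hence
\[
d(u^lc^ny,\;u^lc^{n+j}y)\geq\frac{j-4}{6n}\cdot\frac{V}{12n}>92nV,
\]
contrary to \eqref{drift}.

We can therefore blow up the orbit of $v$ in $\hat S$ using $\hat S_\cC$. The result has cyclic edge stabilizers, and $B$ is not elliptic in it. By Proposition~\ref{trees}, this contradicts the minimality of $\cA$.
\end{proof}

\subsection{Translation lengths}

The moves in the next proof are equivariant Whitehead moves, as in Krsti\'c \cite{Krs}.

\begin{lem}\label{length}
If $M_\phi$ splits over $\Z$, then $\ell_S(W)$ is small for some invariant free splitting $S$.
\end{lem}

\begin{proof}
Let $\cA$ be as in Lemma~\ref{volume}. By Lemmas~\ref{complete} and~\ref{inverse}, there is a free splitting $S_0$ in which $\cA$ is elliptic and such that $\ell_{S_0}$ is at most a small multiple of word length. If $\cA$ is empty, take $S_0=T$.

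Consider the invariant splittings $S$ with vertex groups $\cA$ such that $G$ acts on $\hat S$ without inversions, and choose one that minimizes $\ell_S(W)$. Its natural edges have length at most two, so there are at most $\nu=12n$ orbits of directions under $\hat F$.

{\em Weights.}
List the turns in one period of the axis of each hyperbolic element of $W$, each in both orders. For an ordered turn $(d,d')$ of $\hat S$, let $w_j(d,d')$ be the number of listed turns that $t^j$ sends into $\hat F\cdot(d,d')$. For sets $X,Y$ of directions at a vertex, with $X$ finite and $Y$ finite or cofinite, let $w_j(X,Y)$ be the corresponding sum. It is eventually periodic in $j$, and we let $w(X,Y)$ be its mean. These weights are $G$-invariant, and $w(d,d')=w(d',d)$. Let $w(d)$ be the weight from $d$ to all other directions. Then $\ell_S(W)$ is the sum of $w(d)$ over the $\hat F$-orbits of unoriented edges.

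Apply Lemma~\ref{white} to get $d_0$, $X_0$ and $Y_0$ at a vertex $v$. Add to $Y_0$ the directions at $v$ in $\hat S$ that are not in $S$. Then $|X_0|\leq\nu$ and $w_j(X_0,Y_0)\leq\ell_{S_0}(\phi^j(W))$ for $j\geq0$. We claim that
\[
w(X_0,Y_0)\leq\beta:=\sum_{j=0}^{\nu(\nu+3)}\ell_{S_0}(\phi^j(W)),
\]
which is small. A listed turn contributes at most one to each $w_j(X_0,Y_0)$. Suppose that it contributes for some $j$, through $(d,d')$. Let $c$ be the generator of the stabilizer of $d$ with positive height, so that $\chi(c)\leq\nu$. The indices $j+i\chi(c)$ in the range of summation yield the turns $(d,c^id')$ for at least $\nu+2$ consecutive values of $i$. If all these $c^id'$ were in $X_0\cup\{d_0\}$, two would coincide, and they would make up the whole orbit of $d'\in Y_0$. This is impossible, so the turn contributes within the range of summation. The claim follows.

Choose a small $\beta'\geq\beta$ such that no turn within $X_0\cup\{d_0\}$ has weight in $(\beta',\gamma]$, where $\gamma=4\nu^2\beta'$. Call a turn {\em heavy} if its weight exceeds $\gamma$. The {\em residue} of a direction $d$ is $w(d)$ minus the weights of the heavy turns $(d,d')$. The residues of the directions in $X_0$ add up to at most $\beta+\nu^2\beta'\leq\gamma/2$.

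Let $\cH$ be the graph whose vertices are the directions at $v$ and a symbol $\infty$. Its edges are the heavy turns, and an edge from $\infty$ to each direction of residue greater than $\gamma$. It is $G_v$-invariant, and every edge that leaves $X_0$ ends at $d_0$.

{\em Case 1: Some component $X$ of $\cH$ lies in $X_0\cup\{d_0\}$.}
The $G$-translates of $X$ are equal or disjoint. Blow up each of them, that is, move it to a new vertex joined to the old one by a new edge. As $Y_0$ is nonempty, the resulting tree has no leaves and is minimal. The new edges form at most $\nu$ free $\hat F$-orbits, each of weight at most $(\nu+1)\gamma$. Collapse all the old edges. By Proposition~\ref{trees}, we obtain an invariant splitting in which $W$ has small length.

{\em Case 2: There is no such component.}
We show that this contradicts the choice of $S$. Here $d_0$ is a cut vertex of a component of $\cH$ that contains $X_0$. Among the pieces into which a single cut vertex separates that component, choose a minimal one $X\subset X_0$, and let $k$ be the cut vertex. Then $X$ contains no cut vertex, and $k$ is its only neighbor. So the $G$-translates of $X$ are equal or disjoint, none contains $k$, and $G_X\leq G_k$.

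Let $Y$ consist of the directions at $v$ outside $X\cup\{k\}$. Since $k$ has neighbors both in $X$ and outside $X$, and the turns between $k$ and $X$ that are not heavy have total weight at most $\gamma/2$, we have
\begin{equation}\label{gain}
w(X,Y)\leq\gamma/2<\min\{w(X,k),\,w(k,Y)\}.
\end{equation}

Suppose that $X$ contains no translate of the reverse direction $\bar k$. Slide $X$ across $k$, equivariantly. Vertex stabilizers do not change. A line loses an edge at each translate of a turn between $X$ and $k$, and gains at most one at each translate of a turn between $X$ and $Y$. No edge is lost twice, because there are no inversions. Averaging over the sets $\phi^j(W)$ and using \eqref{gain}, we see that the length of $W$ decreases.

Suppose that $g\bar k\in X$ for some $g\in G$. Then $G_{gk}\leq G_X\leq G_k$. These groups are equal, since the outer two are conjugate and $\chi$ is injective on them. Hence $X$ contains exactly one translate of $\bar k$. Blow up the translates of $X$ as in Case~1, and collapse the orbit of $k$. The collapsed components are stars centered at old vertices, so the elliptic subgroups of $F$ do not change. The $\hat F$-orbits of translates of $k$ have been replaced by equally many orbits of weight $w(X,k)+w(X,Y)$, which is less than $w(k)$ by \eqref{gain}. Again the length of $W$ decreases.
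\end{proof}

\subsection{Preimages of edges}

Let $S$ be invariant, and suppose that each $x_i$ moves a vertex $p$ by at most $K$. Then
\begin{equation}\label{base}
d(p,\theta p)\leq10KL .
\end{equation}
Indeed, $\phi(x_1)$ and $\phi(x_2)$ move every point of $[p,\theta p]$ by at most $KL$. If this segment were longer than $10KL$, their commutator would fix an edge.

\begin{proof}[Proof of Proposition~\ref{small}]
Let $S$ be given by Lemma~\ref{length}. The characteristic sets of $x_i$ and $x_j$ are at distance at most $\ell_S(x_ix_j)/2$. So there are a small $K$ and a vertex $p$ that each $x_i$ moves by at most $K$, and we may take $p$ on the axis of some $a\in W$. Let $\pi:T\to S$ be the orbit map of $p$, extended linearly. Let $D_r$ be the image of the ball of radius $r$ about $1$. The point $\theta p$ lies on the axis of $\phi(a)$, so by \eqref{base} it lies in $D_{r_0}$ for some small $r_0\geq1$.

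We use the geometric approximations of Gaboriau and Levitt \cite{GL}. Take a copy $\{g\}\times gD_r$ of $gD_r$ for each $g\in F$. For adjacent vertices $g,g'$ of $T$, glue the two copies along $gD_r\cap g'D_r$. We get an $F$-tree $S_r$, and $\pi$ factors as a surjection $T\to S_r$ followed by a morphism $S_r\to S$.

The points of $S_r$ above an edge midpoint $o$ correspond to the components of the subgraph of $T$ spanned by $\{g:o\in gD_r\}$. This set lies in the $r$-neighborhood of $\pi^{-1}(o)$, which has at most $nK$ points. So $T\to S_r$ has size at most $nK(2r+1)$.

Let $E_r$ be the set of edge orbits of the minimal subtree of $S_r$, so that $1\leq|E_r|\leq nK$. For $r\geq r_0$ and $r'=3Lr$, we have two simplicial maps $S_r\to S_{r'}$, namely
\[
\iota(g,y)=(g,y)\qquad\text{and}\qquad\vartheta(g,y)=(\phi(g),\theta y).
\]
The second is well defined because $\theta D_r\subset D_{r'-L}$. Under each map, every element of $E_{r'}$ has a preimage in $E_r$. For $\vartheta$, this holds because $\phi$ is reduced. In particular $|E_{r'}|\leq|E_r|$. Among the first $O(n\log nK)$ numbers $r=r_0(3L)^i$ there is one with $|E_{r'}|>(1-\frac1{9n})|E_r|$. We fix this small $r$.

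More than $(1-\frac1{3n})|E_r|$ elements $e'\in E_{r'}$ have a unique preimage in $E_r$ under each of the two maps. For these, let $\iota^{-1}(e')\mapsto\vartheta^{-1}(e')$. This partial injection of $E_r$ has a cycle or a chain with more than $3n$ elements.

For $e\in E_r$, let $\ell_e$ be the length function of the tree obtained by collapsing all other orbits. If $e\mapsto e''$, then uniqueness of the preimages gives $\ell_{e''}=\ell_e\circ\phi$. There are fewer than $3n$ distinct functions $\ell_e$. So precomposition with $\phi$ cyclically permutes some distinct functions $\ell_{e_1},\ldots,\ell_{e_m}$.

Collapse all other orbits of edges of $S_r$. We get a free splitting $S'$ without bivalent vertices such that $\ell_{S'}\circ\phi=\ell_{S'}$. A minimal irreducible tree is determined by its length function \cite{CM}. So $S'$ is $\phi$-equivariantly isometric to the minimal subtree of $\phi(F)$ in $S'$, which means that $S'$ is invariant. The map $T\to S_r\to S'$ has small size.
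\end{proof}

\section{Detecting splittings}\label{algsec}

\subsection{Compressed words}

A {\em straight-line program} (SLP) is a list of rules, each of which defines a word as a letter or as the concatenation of two words defined earlier. We use the following facts.

\begin{enumerate}
\item From SLPs one can compute in polynomial time SLPs for subwords, longest common prefixes, and free and cyclic reductions \cite{Loh}. If substitutions are given by SLPs, then so is their composition, with size linear in the sum of their sizes.
\item Any SLP can be {\em balanced} in polynomial time, so that the parse trees of the two halves of each rule have heights differing by at most one \cite{Ryt}. A rule of height $k$ then defines a word of length between $2^{k/2}$ and $2^k$.
\item {\em Recompression} \cite{Jez15,I} shrinks a word $w$ to one letter in $O(\log|w|)$ rounds. A block round replaces each maximal block $a^i$ with $i\geq2$ by a new letter. A pair round divides the alphabet into left and right letters, and replaces each left letter followed by a right letter by a new letter. If the smallest SLP for $w$ has size $m$, then $O(m\log|w|)$ letters are used. The process can be carried out in polynomial time from any SLP for $w$. In particular, we can compute an SLP of size $O(m\log^2|w|)$.
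\end{enumerate}

\subsection{Supports}

We need Whitehead's algorithm for compressed words. The special case of primitivity is studied in \cite{Kap26}, where it is shown to be in NP in fixed rank and in P in rank two. We measure progress by logarithms of weights, as in the algorithm of Agol, Hass and Thurston \cite{AHT}.

\begin{prop}\label{support}
Given SLPs for finitely many elements of $F$, one can compute in polynomial time a marked graph with a subgraph that represents their support, together with SLPs for the marking and its inverse.
\end{prop}

\begin{proof}
Represent the nontrivial elements by immersed loops in a marked graph, initially $R$. Let $\Gamma$ be the subgraph that they cover. The other edges are carried along and otherwise ignored. The Whitehead graph at a vertex of $\Gamma$ has the directions as vertices and the turns taken by the loops as edges. We use three moves.
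\begin{itemize}
\item {\em Collapse} an edge that is not a loop.
\item {\em Separate} a vertex with disconnected Whitehead graph into two vertices, joined by a new edge outside $\Gamma$.
\item {\em Unfold} a direction $e$, if the other directions at its vertex form two sets $X,Y$ with no turn taken between them. This replaces $e$ by two edges $e_X,e_Y$ with a common terminal vertex, and attaches $X$ and $Y$ at their respective initial vertices.
\end{itemize}
We stop when all Whitehead graphs are connected and have no cut vertex. By Lemma~\ref{white}, applied to each component of rank at least two, $\Gamma$ then represents the support.

The {\em level} of an edge crossed $m$ times is $\lfloor\log_2m\rfloor$. Let $\Gamma_s$ consist of the edges of level at least $s$, and let $\cF_s$ be the system it represents. Separating and unfolding do not enlarge any $\cF_s$. We proceed in phases, each of which either stops or strictly shrinks some $\cF_s$. So there are polynomially many phases.

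{\em A phase.}
First collapse edges as long as some direction that is not a loop starts at a bivalent vertex, or has greater level than all other directions at its vertex. This changes no $\cF_s$. Afterwards $\Gamma$ has at most $3n$ edges, and no $\Gamma_s$ has a leaf. Thus every edge and every turn of $\Gamma_s$ lies on an immersed loop in $\Gamma_s$.

Call a connected set $X$ in a Whitehead graph {\em pendant} if it has exactly one neighbor $e$, and the level of $e$ exceeds the level of $X$, meaning the largest level in $X$. We repeat the first applicable step of the following three.
\begin{enumerate}
\item[(a)] If a Whitehead graph is disconnected, separate. This shrinks $\cF_0$ and ends the phase.
\item[(b)] If there is a pendant set, choose one, $X$, of least level $s$. Call the edges of level at most $s$ {\em low}, and call the maximal nontrivial subpaths of the loops without low edges {\em syllables}. Slide $X$ along the longest common initial path of the syllables that leave $X$. Sliding across one edge $e$ amounts to unfolding $e$ and collapsing $e_X$. If some level drops, then the corresponding system shrinks and the phase ends. Otherwise there is still no leaf in any $\Gamma_{s'}$.
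\item[(c)] If there is a cut vertex $e$, of level $s$, unfold it. As there are no pendant sets, both $X$ and $Y$ meet $\Gamma_s$. One of $e_X,e_Y$ has level below $s$, and a loop in $\Gamma_s$ with a turn between $X$ and $Y$ now crosses both. So $\cF_s$ shrinks and the phase ends.
\end{enumerate}

{\em A phase contains $O(n^3)$ slides.}
We first show that the level $s$ in (b) does not decrease. Suppose that sliding $X$ across one edge $e$ produces a pendant set $Z$ of level below $s$, with neighbor $k$. Recall that $X$ is connected and not contained in $Z$. If $Z\subset X$, then $k\in X$, and $Z$ was pendant before. If $k\notin X$, then $Z$ neither meets nor neighbors $X$, and again it was pendant before. In the remaining case, a component of $Z\setminus X$ has all its neighbors in $X$, so it was pendant before, with neighbor $\bar e$. Each case contradicts the choice of $s$.

Now fix $s$. Call the components of the Whitehead graphs, restricted to low directions, {\em clusters}. There are at most $6n$, the sets that slide are clusters, and clusters can only merge. If the slide of $X$ causes no merger, then the syllables that leave $X$ no longer all begin with the same edge. Slides of other clusters shorten these syllables only at their far ends. So $X$ does not slide again before the next merger, and there are $O(n^2)$ slides for each $s$.

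{\em The cost of a step.}
Every occurrence of a syllable, with its two adjacent edges, is formed at the junction of some rule or at the base point of a loop. So we can list the syllables, and each step takes time polynomial in the size of the current SLPs. After each step we recompress. It remains to show that each current loop has an SLP of size polynomial in the size of the original input. The marking and its inverse are then compositions of polynomially many substitutions of polynomial size.

At every stage there are a graph $\Gamma'$, a $\pi_1$-injective map $\Gamma'\to R$ sending edges to edges, and a collapse of a forest $\Gamma'\to\Gamma$, such that each current loop is the image of a lift to $\Gamma'$ of the original cyclic word $w$. Collapses preserve this property. To unfold $e$, or to separate its initial vertex, take two copies of the tree above that vertex, together with $e$ in the first case.

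The lift of $w$ covers a graph of rank at most $n$ without leaves. So it is a concatenation of copies of $O(n)$ oriented arcs, each of which crosses $O(n)$ edges of $\Gamma$. We follow these arcs through the recompression of $w$, as Je\.z does for automata in \cite{Jez14}. After each round, the lift is a concatenation of paths of two kinds: the remainders of the original arcs, which spell words in the current alphabet, and paths that spell one letter. Their endpoints lie in a set of marked vertices of $\Gamma'$.

Before a block round, cut the first and last maximal blocks off each remainder. Before a pair round, cut off its first letter if that is a right letter, and its last letter if that is a left letter. Mark the $O(n)$ new endpoints. Each block or pair to be replaced now lies inside a remainder, or is spelled by a concatenation of whole pieces between marked vertices.

By $\pi_1$-injectivity, such a concatenation is determined by its endpoints and the new letter. So polynomially many new paths arise. The path for a pair consists of two pieces. The path for a block is a walk in a finite digraph whose arcs are pieces that spell powers of one letter. We can rearrange this walk into polynomially many simple paths and powers of simple cycles without changing its endpoints or its label, and hence without changing the path in $\Gamma'$. Thus each new path has a polynomial size SLP in terms of earlier ones. After the last round we have the required SLP.
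\end{proof}

\subsection{The test}

Let $\phi$ be reduced and given by SLPs of total size $m\geq n$, so that $\log_2L\leq m$. By Proposition~\ref{small} and \eqref{base}, there is a number $K=2^{P(m)}$, with $P$ a fixed polynomial, that has the following property. If $M_\phi$ splits over $\Z$, then there are an invariant splitting $S$ and a map $\pi:T\to S$ of size at most $K$ such that $p=\pi(1)$ satisfies
\begin{equation}\label{linear}
d(p,\phi^j(x_i)p)\leq(j+1)K\qquad\text{for all }i,j.
\end{equation}
Let $N$ be a polynomial in $m$, to be chosen in the proof below.

\begin{enumerate}
\item Compute balanced SLPs for the reduced words $\phi^j(x_i)$ with $j\leq N$. Let $k$ be least with $2^{(k-1)/2}\geq2K+2$. Cut each word of height greater than $k$ into {\em chunks}, given by the maximal subtrees of height at most $k$ of its parse tree. There are polynomially many distinct chunks, and their lengths lie between $2K+2$ and $O(K^2)$.
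\item Let $\cG$ be the graph whose vertices are the distinct chunks. It has an edge from $b$ to $b'$, labeled $b$, if $b$ is followed by $b'$ more than $3(N+1)K$ times in one of the words.
\item For each component of $\cG$, take the basis of its fundamental group given by a spanning tree. Let $\cE\subset F$ consist of the labels of the elements of these bases and of the pairwise products within each basis.
\item Compute the support $\cA$ of $\cE\cup\phi(\cE)\cup\cdots\cup\phi^{2n}(\cE)$.
\end{enumerate}

The counts in the second step can be computed rule by rule. By Proposition~\ref{support}, the whole test takes polynomial time.

\begin{prop}\label{test}
For a suitable polynomial $N$, the group $M_\phi$ splits over $\Z$ if and only if $\cA$ is proper.
\end{prop}

\begin{proof}
Suppose that $M_\phi$ splits, and take $S$ and $\pi$ as above. For a chunk $b$ with first half $b_1$, let $q_b$ be the center of the tripod spanned by $p$, $b_1p$ and $bp$. We claim that $q_b=bq_{b'}$ for each edge of $\cG$ from $b$ to $b'$.

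Let $g$ be a word responsible for this edge, and consider the segment $[1,g]\subset T$. The preimage of an edge midpoint $o$ meets at most three pairs of consecutive chunks. By \eqref{linear}, some occurrence of $bb'$ misses the preimages of all midpoints on $[p,gp]$. So none of these midpoints separates the two centers associated with this occurrence.

If $o\notin[p,gp]$, then the part of $[1,g]$ mapped to the side of $o$ away from $p$ has diameter at most $K$. It contains at most one of the three marked points of each chunk, so both centers lie on the side of $p$. Hence the two centers coincide, which proves the claim.

It follows that the label of every loop in $\cG$ fixes a vertex of $S$. As $S$ is invariant, every element of every $\phi^j(\cE)$ is elliptic. So $\cA$ is proper.

Conversely, suppose that $\cA$ is proper. The supports of $\cE\cup\cdots\cup\phi^j(\cE)$ increase with $j$. Two consecutive ones with $j\leq2n$ agree, and from then on they are invariant. So $\cA$ is invariant.

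For the rest of the proof, call a quantity {\em moderate} if its logarithm is bounded by a fixed polynomial in $m+\log N$. The number of chunks, the lengths of the elements of $\cE$, and $\vol(\cA)$ are moderate. Choose representatives $A_1,\ldots,A_r$ of $\cA$ with $1\in T_{A_i}$. Let $\|\cdot\|$ be word length with respect to $\{x_1,\ldots,x_n\}\cup A_1\cup\cdots\cup A_r$.

If a subgroup carried by $\cA$ contains an element $a\neq1$, then it lies in some $gA_ig^{-1}$ with $|g|\leq|a|+\vol(\cA)$. This applies to the image in $F$ of the fundamental group of each component of $\cG$. So $\|\cdot\|$ is moderate on the labels of all paths in $\cG$. In each word $\phi^j(x_i)$ with $j\leq N$, only a moderate number of consecutive pairs of chunks fail to be edges of $\cG$. Hence $\|\phi^j(x_i)\|$ is moderate.

In the same way, $\phi(A_i)\leq g_iA_{i'}g_i^{-1}$ with $|g_i|$ moderate. So $\phi^N(A_i)$ is conjugated into one of $A_1,\ldots,A_r$ by a product of $N$ elements $\phi^j(g_l)$ with $j<N$. Altogether, there is a moderate $\Lambda$ such that
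\[
\|\phi^N(g)\|\leq\Lambda\|g\|\qquad\text{for all }g\in F.
\]
Since $\log\Lambda$ is polynomial in $m+\log N$, we can choose the polynomial $N$ so that $\Lambda<2^{N/(3n)}$. If $S$ is a free splitting with vertex groups $\cA$, then $\ell_S$ is at most a constant multiple of $\|\cdot\|$. So $\lambda(S)\leq\Lambda^{1/N}<2^{1/(3n)}$, and $M_\phi$ splits by Propositions~\ref{growth} and~\ref{trees}.
\end{proof}

\subsection{Summary}

We can now state the main result in full.

\begin{thm}\label{main}
Let $\phi$ be an injective endomorphism of a free group of rank $n\geq2$. The following are equivalent.
\begin{enumerate}
\item[(1)] $M_\phi$ splits over $\Z$.
\item[(2)] There is an invariant free splitting.
\end{enumerate}
If $\phi$ is reduced, and $L\geq2$ bounds the lengths of the $\phi(x_i)$, then they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] Some free splitting $S$ has $\lambda(S)<2^{1/(3n)}$.
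\item[(4)] Some invariant free splitting admits a map from $T$ of size at most $2^{P(n+\log L)}$, where $P$ is a universal polynomial.
\end{enumerate}
There is a deterministic algorithm that, given $n$ and SLPs for an injective endomorphism $\phi$, decides (1) in time polynomial in the size of its input.
\end{thm}

\begin{proof}
The equivalences follow from Propositions~\ref{trees}, \ref{growth} and~\ref{small}, since an invariant splitting has $\lambda(S)=1$.

For the algorithm, apply Proposition~\ref{support} to $\phi^n(W)$, whose support is the stable factor $F'$. From the marking and its inverse we get SLPs for an isomorphism $\iota$ from a free group onto a conjugate of $F'$, and for a homomorphism $\rho$ defined on $F$ with $\rho\iota=\mathrm{id}$. Up to a change of basis and an inner automorphism, $\rho\phi\iota$ is $\phi|_{F'}$. So it is reduced and has mapping torus $M_\phi$. Apply Proposition~\ref{test} to it.
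\end{proof}

\begin{cor}
Given an injective endomorphism $\phi$ such that $M_\phi$ is hyperbolic, one can decide in polynomial time whether $\partial_\infty M_\phi$ is the Menger curve.
\end{cor}

\begin{proof}
The group $M_\phi$ is one-ended by Proposition~\ref{trees}, and it has a finite two-dimensional classifying space of Euler characteristic zero. M.~Kapovich and Kleiner \cite{KK} show that such a hyperbolic group has Menger curve boundary if it does not split over $\Z$. If it does split, then its boundary has a cut pair, which the Menger curve does not.
\end{proof}

\section{Examples}\label{exsec}

The first example shows that both answers occur for nonsurjective maps, and that condition (3) requires $\phi$ to be reduced.

\begin{ex}
Let $\psi(a)=ab$ and $\psi(b)=ba$. For $j\geq3$, the word $\psi^j(a)$ contains each of $aa$, $ab$, $ba$ and $bb$ at least $2^{j-3}$ times. The four corresponding turns form a cycle, which has no cut vertex. By Lemma~\ref{white}, $\ell_S(\psi^j(a))\geq2^{j-3}$ for every free splitting $S$ of $F(a,b)$. So $M_\psi$ does not split over $\Z$.

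Extend $\psi$ to $F(a,b,c)$ by $c\mapsto ca$. The new relation can be written $c^{-1}tc=at$, so the mapping torus is an HNN extension of $M_\psi$ over $\Z$.

Now extend $\psi$ by $c\mapsto a^2$ instead. This map is injective, since its image is the subgroup of words of even length, which has rank three. The splitting $S$ given by $F(a,b)\ast\langle c\rangle$ has $\lambda(S)=0$. But the stable factor is $F(a,b)$, so the mapping torus is $M_\psi$ and does not split.
\end{ex}

The second example shows that the exponent in condition (3) has the right order of magnitude.

\begin{ex}
Let $\phi(x_i)=x_{i+1}$ for $i<n$, and let $\phi(x_n)=x_1x_2$. The action of this automorphism on $H_1(F;\mathbb{Q})$ has characteristic polynomial $z^n-z-1$, which is irreducible by a theorem of Selmer. Its positive root is $\lambda(T)$, so $\lambda(T)<3^{1/n}$.

Suppose that there is an invariant free splitting. Some vertex group is nontrivial, since $\phi$ has infinite order on homology. By irreducibility, there are $k\geq2$ nontrivial vertex groups, they are permuted cyclically, and $H_1(F;\mathbb{Q})$ is the direct sum of their homology groups. The characteristic polynomial is then a polynomial in $z^k$, which is false. So $M_\phi$ does not split over $\Z$, and $2^{1/(3n)}$ cannot be replaced by $3^{1/n}$ in Theorem~\ref{main}.
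\end{ex}

\end{document}
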